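\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}

\title{Freeness of $q$-deformed arrangements\\ of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-deformed arrangement of a simplicial complex consists of all hyperplanes over $\F_q$ whose equation is supported on a face. Nian, Tsujie, Uchiumi and Yoshinaga proved that the arrangement of a clique complex is free exactly when the graph is chordal. We show that for other complexes the answer depends on $q$ and is governed by codes and colorings. We decide freeness for all skeleta of clique complexes, in particular for all higher-weight Dowling arrangements, and for all complexes in which any four non-faces share a vertex. We also prove that for every fixed $q$ it is coNP-hard to decide freeness from the list of facets.
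\end{abstract}

\maketitle

\section{Introduction}

A hyperplane arrangement $\A$ is free if its module $D(\A)$ of logarithmic derivations is free. The characteristic polynomial of a free arrangement splits into linear factors, so one would like to recognize freeness from combinatorial data. The model for such a result is the theorem of Stanley \cite{Sta72} and Edelman--Reiner \cite{ER94} that the free graphic arrangements are those of chordal graphs.

Over a finite field, graphic arrangements have the following analogue. The \emph{support} of a linear form $\alpha=\sum a_vx_v$ is $\supp\alpha=\{v\mid a_v\neq0\}$.

\begin{definition}
Let $\Delta$ be a simplicial complex on $V=\{1,\dots,\ell\}$ and let $q$ be a prime power. The \emph{$q$-deformed arrangement} of $\Delta$ is the arrangement in $\F_q^\ell$ given by
\[
\A_q(\Delta):=\{\ker\alpha\mid \alpha\neq0,\ \supp\alpha\in\Delta\}.
\]
\end{definition}

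For clique complexes, freeness is understood and does not depend on $q$.

\begin{theorem}[\cite{NTUY}]\label{thm:NTUY}
The $q$-deformed arrangement of the clique complex of a graph $G$ is free if and only if $G$ is chordal.
\end{theorem}

For one-dimensional complexes one obtains graphic monomial arrangements, and the criterion is again chordality. Generators of the derivation modules in both settings are constructed in \cite{LD26}. Section~7 of that paper asks how, for a general complex, the face structure and $q$ determine the degrees of the generators and the homological invariants of the module. We take up the first case of this question: when is $\A_q(\Delta)$ free?

Let $\Delta_k(G)$ be the complex of all cliques of $G$ with at most $k$ vertices. These complexes interpolate between the two known cases. Our main result settles the question for all of them.

\begin{theorem}\label{thm:main}
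Let $G$ be a graph and $k\geq3$. Then $\A_q(\Delta_k(G))$ is free if and only if the following conditions hold.
\begin{enumerate}
\item The graph $G$ is chordal.
\item Any two non-adjacent vertices have at most $k$ common neighbors.
\item Every clique of $G$ has at most $k+\lceil (k+1)/q\rceil$ vertices.
\end{enumerate}
\end{theorem}

The exponents are given in Theorem~\ref{thm:sufficient}. For the complete graph, $\D_q(\ell,k):=\A_q(\Delta_k(K_\ell))$ consists of all hyperplanes of Hamming weight at most $k$. Its intersection lattice is the \emph{higher-weight Dowling lattice}, which Dowling \cite{Dow71} introduced to study the existence of linear codes; see also \cite{Rav22}. By work of Bonin \cite{Bon93}, it is not supersolvable for $3\leq k\leq\ell-2$. It is nevertheless free in infinitely many of these cases.

\begin{corollary}\label{cor:dowling}
For $k\geq3$, the arrangement $\D_q(\ell,k)$ is free if and only if $\ell\leq k+\lceil(k+1)/q\rceil$.
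\end{corollary}

This is precisely the range in which the Griesmer bound forbids a two-dimensional code of length $\ell$ and minimum distance $k+1$.

The proof relies on a statement about arbitrary complexes. Let $m(\Delta)$ be the least number of non-faces of $\Delta$ with empty intersection, and put $m(\Delta)=\infty$ if there is no such family.

\begin{theorem}\label{thm:dichotomy}
Let $\Delta$ be a simplicial complex.
\begin{enumerate}
\item If $m(\Delta)>q+1$, then $\A_q(\Delta)$ is free.
\item If $5\leq m(\Delta)\leq q+1$, then $\A_q(\Delta)$ is not free.
\end{enumerate}
\end{theorem}

Part (1) is a translation of a criterion from Yoshinaga's work on finite fields \cite{Yos06}; the new part is (2). The constant $5$ is optimal, since $\Delta_2(K_4)$ has $m=4$ and is free for all $q$.

Finally, we show that no criterion as easy to check as chordality covers all complexes, unless $\mathrm{P}=\mathrm{NP}$.

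\begin{theorem}\label{thm:hard}
For every fixed prime power $q$, it is coNP-hard to decide from the list of facets of $\Delta$ whether $\A_q(\Delta)$ is free.
\end{theorem}

We do not classify all free $q$-deformed arrangements. The complexes with $m(\Delta)\leq\min(4,q+1)$ are treated here only within particular families.

Sections~\ref{sec:complexes} and~\ref{sec:arrangements} collect what we need about complexes and arrangements, including three tests for non-freeness. In Section~\ref{sec:free} we construct free arrangements by deleting hyperplanes one at a time, which gives one direction of Theorem~\ref{thm:main}. Section~\ref{sec:nonfree} contains the other direction and completes the proofs of Theorems~\ref{thm:dichotomy} and~\ref{thm:hard}. Section~\ref{sec:open} lists some open problems.

\section{Preliminaries -- Complexes and graphs}\label{sec:complexes}

A \emph{simplicial complex} on a finite set $V$ is a family of subsets of $V$, the \emph{faces}, which contains $\emptyset$ and is closed under taking subsets. The maximal faces are the \emph{facets}, and the subsets of $V$ that are not faces are the \emph{non-faces}. For $W\subseteq V$, the \emph{induced subcomplex} $\Delta[W]$ is the complex on $W$ whose faces are the faces of $\Delta$ contained in $W$.

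\begin{lemma}\label{lem:partition}
Suppose that $m=m(\Delta)$ is finite. Then there is a partition of $V$ into non-empty sets $Z_1,\dots,Z_m$ such that $\bigcup_{i\in I}Z_i$ is a face if and only if $|I|\leq m-2$.
\end{lemma}

\begin{proof}
Take non-faces $N_1,\dots,N_m$ with empty intersection, and put each vertex $v$ into one set $Z_i$ for which $v\notin N_i$. Then $V\setminus Z_i$ contains $N_i$, so it is a non-face. For $i\neq j$, the set $V\setminus(Z_i\cup Z_j)$ and the non-faces $V\setminus Z_h$ with $h\neq i,j$ are $m-1$ sets with empty intersection. By the minimality of $m$, the first of them is a face. In particular $Z_j\neq\emptyset$.
\end{proof}

\begin{lemma}\label{lem:griesmer}
If $\ell\leq k+\lceil(k+1)/q\rceil$, then $m(\Delta_k(K_\ell))>q+1$.
\end{lemma}

\begin{proof}
Put $d=k+1$. A non-face omits at most $\ell-d$ vertices. The hypothesis gives $\ell-d<d/q$, that is, $(q+1)(\ell-d)<\ell$. So any $q+1$ non-faces share a vertex.
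\end{proof}

A graph is \emph{chordal} if it has no induced cycle with four or more vertices. We use the \emph{running intersection property}, see \cite{BP93}.

\begin{theorem}\label{thm:rip}
The maximal cliques of a chordal graph can be ordered $C_1,\dots,C_n$ so that, for every $i\geq2$, the set $T_i:=C_i\cap(C_1\cup\dots\cup C_{i-1})$ is contained in some $C_j$ with $j<i$.
\end{theorem}

We put $T_1=\emptyset$. Note that a clique $C\subseteq C_1\cup\dots\cup C_i$ lies in one of $C_1,\dots,C_i$. Indeed, let $j$ be minimal with $C\subseteq C_j$. If $j>i$, then $C\subseteq T_j$, which contradicts the minimality of $j$.

\section{Preliminaries -- Hyperplane arrangements}\label{sec:arrangements}

Let $\A$ be a set of linear hyperplanes in $\F_q^\ell$ and let $S=\F_q[x_1,\dots,x_\ell]$. Then
\[
D(\A)=\{\theta\in\operatorname{Der}(S)\mid\theta(\alpha)\in\alpha S\text{ whenever }\ker\alpha\in\A\}.
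\]
If $D(\A)$ is free, the polynomial degrees of a homogeneous basis are the \emph{exponents} $\exp\A$. We write $\chi(\A,\tau)$ for the characteristic polynomial and $\A^H$ for the restriction of $\A$ to $H\in\A$. The following results hold over every field.

\begin{theorem}[{\cite[Thms.~4.37, 4.137, 4.51]{OT92}}]\label{thm:basic}\leavevmode
\begin{enumerate}
\item If $\A$ is free and $X$ is a subspace, then the localization $\{H\in\A\mid X\subseteq H\}$ is free.
\item If $\A$ is free with exponents $(e_1,\dots,e_\ell)$, then $\chi(\A,\tau)=\prod_i(\tau-e_i)$.
\item Let $H\in\A$ and suppose that $\A^H$ is free with exponents $(e_1,\dots,e_{\ell-1})$. Then $\A$ is free with exponents $(e_1,\dots,e_{\ell-1},e)$ if and only if $\A\setminus\{H\}$ is free with exponents $(e_1,\dots,e_{\ell-1},e-1)$.
\end{enumerate}
\end{theorem}

\subsection{Localizations}
Let $\phi\colon V\to\F_q^r$ be a map whose image spans $\F_q^r$. Let $\A_\phi$ be the set of hyperplanes $H\subset\F_q^r$ for which $\{v\mid\phi(v)\notin H\}$ is a face of $\Delta$.

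\begin{lemma}\label{lem:phi}
If $\A_q(\Delta)$ is free, then so is $\A_\phi$. In particular, $\A_q(\Delta[W])$ is then free for all $W\subseteq V$.
\end{lemma}

\begin{proof}
Let $\pi\colon\F_q^V\to\F_q^r$ send the $v$-th basis vector to $\phi(v)$. The hyperplanes containing $\ker\pi$ are the preimages $\pi^{-1}(H)$, and the equation of $\pi^{-1}(H)$ has support $\{v\mid\phi(v)\notin H\}$. So the localization of $\A_q(\Delta)$ at $\ker\pi$ is the product of $\A_\phi$ with an empty arrangement, and Theorem~\ref{thm:basic}(1) applies. For the last claim, send $W$ to a basis and all other vertices to zero.
\end{proof}

\begin{lemma}\label{lem:generic}
An arrangement of $n\geq4$ hyperplanes of rank less than $n$, any three of which are independent, is not free.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:basic}(2), the exponents would satisfy $\sum e_i=n$ and $\sum_{i<j}e_ie_j=\binom n2$. Then $\sum e_i^2=\sum e_i$, so exactly $n$ exponents are non-zero. But the number of non-zero exponents is the rank.
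\end{proof}

\begin{lemma}\label{lem:cycle}
Let $n\geq4$ and let $X_i$, $i\in\mathbb Z/n$, be disjoint non-empty subsets of $V$. Suppose that, for $i\neq j$, the set $X_i\cup X_j$ is a face if and only if $i-j=\pm1$. Then $\A_q(\Delta)$ is not free.
\end{lemma}

\begin{proof}
Choose vectors $p_i$ which span $\F_q^{n-1}$ and have sum zero. Let $\phi$ send $X_i$ to $p_i$ and all other vertices to zero. The map $\lambda\mapsto(\lambda(p_i))_i$ identifies the linear forms on $\F_q^{n-1}$ with the vectors in $\F_q^n$ of coordinate sum zero. A non-zero vector of this kind gives a hyperplane of $\A_\phi$ exactly when its support is a pair $\{i,i+1\}$. Thus $\A_\phi$ has $n$ hyperplanes and rank $n-1$, and any three of them are independent. Now apply Lemmas~\ref{lem:phi} and~\ref{lem:generic}.
\end{proof}

\subsection{Missing subspaces}
We call a subspace $U$ of the dual space \emph{missing} for $\A$ if no non-zero $\alpha\in U$ has $\ker\alpha\in\A$. The next test combines the critical theorem of Crapo and Rota \cite{CR70} with the Frobenius derivations, which were used to obstruct freeness by Ziegler \cite{Zie90} and Yoshinaga \cite{Yos06}.

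\begin{lemma}\label{lem:count}
Let $\A$ be a free arrangement in $\F_q^\ell$, $\ell\geq3$, without missing subspaces of dimension three. Let $s$ and $z$ be the numbers of missing subspaces of dimensions one and two. If $z>0$, then
\[
\sigma:=s-(q-1)q^{\ell-2}\geq2\sqrt z.
\]
\end{lemma}

\begin{proof}
Put $Q=q^{\ell-2}$. By the critical theorem, $\chi(\A,q^j)$ counts the $j$-tuples of vectors that lie in no common hyperplane of $\A$. These are the tuples whose annihilator is missing. The annihilator has dimension at least $\ell-j$, so
\[
\chi(\A,q^j)=0\quad(0\leq j\leq\ell-3),\qquad
\chi(\A,Q)=z\prod_{j=0}^{\ell-3}(Q-q^j).
\]
Hence $\exp\A=(1,q,\dots,q^{\ell-3},Q-u,Q-v)$ for integers $u,v$ with $uv=z$. The exponents add up to $|\A|=1+q+\dots+q^{\ell-1}-s$, which gives $u+v=\sigma$.

The derivations $\sum_ix_i^{q^j}\partial_{x_i}$ with $0\leq j\leq\ell-2$ send each linear form $\alpha$ to $\alpha^{q^j}$, so they lie in $D(\A)$. They are linearly independent over $S$, because the Moore determinant is non-zero. Therefore at least $\ell-1$ exponents are at most $Q$, and one of $u,v$ is non-negative. As $uv>0$, both are positive, and $u+v\geq2\sqrt{uv}$.
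\end{proof}

\section{Free complexes}\label{sec:free}

The goal of this section is to show that the conditions in Theorem~\ref{thm:main} are sufficient. We need a version of Theorem~\ref{thm:dichotomy}(1) that allows gluing along a face. For gluing along modular flats in general, see \cite{Tsu20}.

\begin{proposition}\label{prop:glue}
Let $V=W\cup C$, where $T=W\cap C$ is a face of $\Delta$ and $T\neq C$. Suppose that every face is contained in $W$ or in $C$, that $\A_q(\Delta[W])$ is free, and that $m(\Delta[C])>q+1$. Then $\A_q(\Delta)$ is free. Its exponents are those of $\A_q(\Delta[W])$ together with
\[
q^{|T|},\ q^{|T|+1},\ \dots,\ q^{|C|-2},\quad q^{|C|-1}-\nu,
\]
where $\nu$ is the number of hyperplanes in $\F_q^C$ whose support is a non-face.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_n$ be the coordinates indexed by $C\setminus T$. For $0\leq j\leq n$, let $U_j$ be the span of $y_1,\dots,y_j$ and the $x_v$ with $v\in T$. Let $\E_j$ be the arrangement in $\F_q^W\times\F_q^j$ defined by the equations of $\A_q(\Delta[W])$ and all non-zero forms in $U_j$. Since $T$ is a face, $\E_0=\A_q(\Delta[W])$.

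Let $H=\ker\alpha$ with $\alpha\in U_j\setminus U_0$. There is a change of coordinates which fixes the $x_v$ for $v\in W$, preserves $U_j$, and takes $\alpha$ to $y_j$. Hence
\begin{equation}\label{eq:restriction}
\E_j^H\cong\E_{j-1}.
\end{equation}

We first show by induction that $\E_j$ is free. The product of $\E_{j-1}$ with the empty arrangement in $\F_q$ is free, with the additional exponent $0$. We obtain $\E_j$ from it by adding the hyperplanes $\ker(y_j-\beta)$, $\beta\in U_{j-1}$, one at a time. At each step the restriction to the new hyperplane is isomorphic to $\E_{j-1}$. By Theorem~\ref{thm:basic}(3), the arrangement $\E_j$ is free, and its exponents are $\exp\E_{j-1}$ together with $q^{|T|+j-1}$.

Now $\A_q(\Delta)$ arises from $\E_n$ by deleting $\nu$ hyperplanes, all with equations in $U_n\setminus U_0$. Suppose that $\A_q(\Delta)\subset\B\subseteq\E_n$ and $H=\ker\alpha\in\B\setminus\A_q(\Delta)$. We claim that $\B^H=\E_n^H$.

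Let $\beta\in U_n$ be independent of $\alpha$. The span of $\alpha$ and $\beta$ contains $q+1$ non-zero forms up to scalars, and the coefficient of each variable vanishes in at least one of them. So their supports have empty intersection. Since $m(\Delta[C])>q+1$, one of these forms, say $\gamma$, is supported on a face. It is not proportional to $\alpha$, and $H\cap\ker\beta=H\cap\ker\gamma\in\B^H$. This proves the claim.

By \eqref{eq:restriction} and Theorem~\ref{thm:basic}(3), each of the $\nu$ deletions therefore preserves freeness and lowers the last exponent by one.
\end{proof}

The case $W=\emptyset$ is Theorem~\ref{thm:dichotomy}(1).

\begin{theorem}\label{thm:sufficient}
Suppose that $G$ satisfies the three conditions of Theorem~\ref{thm:main}, and let $C_i$ and $T_i$ be as in Theorem~\ref{thm:rip}. Then $\A_q(\Delta_k(G))$ is free, and each maximal clique $C_i$ contributes the exponents
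\[
q^{|T_i|},\ \dots,\ q^{|C_i|-2},\quad q^{|C_i|-1}-\sum_{j>k}\binom{|C_i|}{j}(q-1)^{j-1}.
\]
\end{theorem}

\begin{proof}
Let $i\geq2$ and choose $j<i$ with $T_i\subseteq C_j$. Pick $a\in C_i\setminus C_j$. As $C_j$ is a maximal clique, some $b\in C_j$ is not adjacent to $a$. Every vertex of $T_i$ is a common neighbor of $a$ and $b$. By condition (2) we have $|T_i|\leq k$, so $T_i$ is a face.

By condition (3) and Lemma~\ref{lem:griesmer}, the complex induced on $C_i$ has $m>q+1$. We may therefore apply Proposition~\ref{prop:glue} for $i=1,\dots,n$ in turn to the complex induced on $C_1\cup\dots\cup C_i$, with $W=C_1\cup\dots\cup C_{i-1}$ and $C=C_i$. The hypothesis on faces holds by the remark after Theorem~\ref{thm:rip}.
\end{proof}

\begin{example}
The arrangement $\D_2(5,3)$ is free with exponents $(1,2,4,8,10)$, and $\D_3(5,3)$ is free with exponents $(1,3,9,27,25)$. By the results of the next section, $\D_q(5,3)$ is not free for $q\geq4$.
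\end{example}

\section{Non-free complexes}\label{sec:nonfree}

The key result of this section is the following.

\begin{theorem}\label{thm:dowling}
Let $k\geq3$ and $\ell=k+1+\lceil(k+1)/q\rceil$. Then $\D_q(\ell,k)$ is not free.
\end{theorem}

We first explain how it completes the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}, using Theorem~\ref{thm:dowling}]
The conditions are sufficient by Theorem~\ref{thm:sufficient}. Conversely, suppose that $\A_q(\Delta_k(G))$ is free. Lemma~\ref{lem:cycle}, applied to singletons, shows that $G$ is chordal.

Suppose that two non-adjacent vertices $a,b$ have a set $N$ of $k+1$ common neighbors. By chordality, $N$ is a clique. Write $N=A\sqcup B$ with $|A|=2$ and $|B|=k-1$. Since $k\geq3$, each of $A$ and $B$ forms a face with $a$ and with $b$, while $A\cup B$ and $\{a,b\}$ are non-faces. The sets $\{a\},A,\{b\},B$ thus contradict Lemma~\ref{lem:cycle}, and condition (2) follows.

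Condition (3) follows from Lemma~\ref{lem:phi} and Theorem~\ref{thm:dowling}.
\end{proof}

\subsection{Weight $\ell-2$}
We begin with the case of Theorem~\ref{thm:dowling} to which Theorem~\ref{thm:dichotomy}(2) reduces.

\begin{proposition}\label{prop:mds}
If $5\leq m\leq q+1$, then $\D_q(m,m-2)$ is not free.
\end{proposition}

\begin{proof}
Put $r=q-1$. A subspace is missing exactly when each of its non-zero forms has at most one zero coefficient. A three-dimensional subspace contains a non-zero form whose first two coefficients vanish, so it is not missing. The number of missing one-dimensional subspaces is $s=r^{m-1}+mr^{m-2}$. Hence, in the notation of Lemma~\ref{lem:count},
\begin{equation}\label{eq:sigma}
\sigma=s-r(r+1)^{m-2}=2r^{m-2}-\sum_{i=2}^{m-2}\binom{m-2}{i}r^{m-1-i}.
\end{equation}
The missing two-dimensional subspaces are the row spaces of the $2\times m$ matrices with pairwise independent columns. There are $(q+1)q\cdots(q+2-m)\,r^m$ such matrices. Dividing by $|\mathrm{GL}_2(\F_q)|=(q+1)qr^2$ gives
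\[
z=r^{2m-4}\prod_{j=1}^{m-3}\Bigl(1-\frac jr\Bigr),
\]
which is positive because $m-3<r$. Suppose that the arrangement is free. Then $\sigma\geq2\sqrt z>0$ by Lemma~\ref{lem:count}.

For $m=5$ we have $r\geq3$, $\sigma=2r^3-3r^2-r$ and $z=r^4(r-1)(r-2)$. Then $4z-\sigma^2=r^2(3r^2-6r-1)>0$, a contradiction.

For $m\geq6$, put $y=\frac1{2r}\binom{m-2}2$. By \eqref{eq:sigma},
\[
0<\sigma<2r^{m-2}(1-y),
\]
so $y<1$. The numbers $j/r$ with $1\leq j\leq m-3$ have sum $2y$, and each is at most $y$ since $m\geq6$. By concavity, $\log(1-x)\geq\frac xy\log(1-y)$ for $0\leq x\leq y$. Summing over $x=j/r$ gives $z\geq r^{2m-4}(1-y)^2$. Thus $\sigma<2\sqrt z$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (1) was proved in Section~\ref{sec:free}. For part (2), take the partition of Lemma~\ref{lem:partition} and let $\phi$ send $Z_i$ to the $i$-th basis vector of $\F_q^m$. Then $\A_\phi=\D_q(m,m-2)$, so Lemma~\ref{lem:phi} and Proposition~\ref{prop:mds} apply.
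\end{proof}

\subsection{Higher-weight Dowling arrangements}

\begin{proof}[Proof of Theorem~\ref{thm:dowling}]
Put $d=k+1\geq4$ and $t=\lceil d/q\rceil$, so that $\ell=d+t$. If $t=1$, then $k=\ell-2$ and $5\leq\ell\leq q+1$, and we are done by Proposition~\ref{prop:mds}. So let $t\geq2$. Since $q(t-1)<d\leq qt$, we can write
\[
\ell=(q+1)(t-1)+\rho\qquad\text{with }2\leq\rho\leq q+1.
\]

We apply Lemma~\ref{lem:phi} with $r=3$. We describe $\phi$ by giving each point of the projective plane over $\F_q$ a \emph{weight}, the number of vertices sent to it. The weights add up to $\ell$, and points that are not mentioned have weight zero. Then $\A_\phi$ consists of the lines of total weight at least $\ell-k=t+1$, which we call \emph{heavy}. Fix a line $L$.

\smallskip
\emph{Case 1: $\rho\geq4$.} Give weight $1$ to two points $a,b\notin L$, and weight $t-2$ to the point where the line $ab$ meets $L$. Give weight $t$ to $n=\rho-1\geq3$ further points $P_1,\dots,P_n$ of $L$, and weight $t-1$ to the remaining points of $L$.

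The line $ab$ has weight $t$, so the heavy lines are $L$ and the $2n$ lines $aP_i$ and $bP_i$. They meet in two points of multiplicity $n$, in $n$ triple points and in $n(n-1)$ double points. The coefficient of $\tau$ in $\chi(\A_\phi,\tau)$ is therefore
\[
2(n-1)+2n+n(n-1)=n^2+3n-2.
\]
If $\A_\phi$ were free with exponents $(1,e,e')$, we would have $e+e'=2n$ and $ee'=n^2+n-2>n^2$. This is impossible.

\smallskip
In the next two cases, let $a,b,c$ be three non-collinear points outside $L$. We choose the weights so that the heavy lines are $L$ and the three sides of the triangle $abc$. No three of these four lines are concurrent, so $\A_\phi$ is not free by Lemma~\ref{lem:generic}.

\smallskip
\emph{Case 2: $\rho=3$, or $\rho=2$ and $q\geq3$.} Give weight $1$ to $a,b,c$ and weight $t-1$ to every point of $L$. If $\rho=2$, lower to $t-2$ the weight of one point of $L$ that lies on no side of the triangle; such a point exists since $q\geq3$. Each side has weight $t+1$, and $L$ has weight at least $3(t-1)\geq t+1$. Every other line has weight at most $t$.

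\smallskip
\emph{Case 3: $\rho=2$, $q=2$ and $t\geq4$.} Here $\ell=3t-1$. Give weights $2,2,1$ to $a,b,c$ and weight $t-2$ to each of the three points of $L$. Each side has weight at least $t+1$, and $L$ has weight $3t-6\geq t+1$. Every other line has weight at most $t$.

\smallskip
\emph{Case 4: $\rho=2$, $q=2$ and $t\leq3$.} Now $d=2t-1\geq4$ forces $t=3$, so the arrangement is $\D_2(8,4)$. We use Lemma~\ref{lem:count}. The missing subspaces are the binary linear codes of length $8$ and minimum Hamming weight at least $5$.

The seven non-zero words of a three-dimensional code have total Hamming weight at most $4\cdot8<35$, so no such code is missing. In a missing two-dimensional code, the three non-zero words have total Hamming weight at least $15$, so no coordinate vanishes identically. Their zero sets therefore partition the coordinates into blocks of sizes $3,3,2$, and every such partition occurs. Hence
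\[
z=\frac{8!}{3!\,3!\,2!\cdot2}=280,\qquad
\sigma=\sum_{j=5}^8\binom8j-2^6=29.
\]
Since $29^2<4\cdot280$, the arrangement is not free.
\end{proof}

\subsection{Colorings}
Let $\Gamma$ be a graph on $V$ with at least one edge, and let $\Delta^\Gamma$ be the complex whose facets are the complements of the edges of $\Gamma$. Its non-faces are the complements of the independent sets. So $m(\Delta^\Gamma)$ is the chromatic number of $\Gamma$.

\begin{theorem}\label{thm:coloring}
Suppose that $\Gamma$ has chromatic number at least five, or that some connected component of $\Gamma$ is a $4$-cycle. Then $\A_q(\Delta^\Gamma)$ is free if and only if $\Gamma$ has no proper coloring with $q+1$ colors.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dichotomy}, it remains to show non-freeness when $\Gamma$ is $(q+1)$-colorable and has a $4$-cycle as a component. Choose points $a,b,c,d$ in the projective plane over $\F_q$, no three of them collinear. Let $\phi$ send the vertices of the $4$-cycle, in cyclic order, to $a,b,c,d$. Send all other vertices to the $q+1$ points of the line $ab$ according to a proper coloring.

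The two ends of each edge have distinct images, and $\A_\phi$ consists of the lines that contain the images of both ends of some edge. These are the lines $ab,bc,cd,da$, no three of which are concurrent. Lemmas~\ref{lem:phi} and~\ref{lem:generic} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since $q+1\geq3$, deciding $(q+1)$-colorability is NP-complete \cite{GJ79}. Given a graph, let $\Gamma$ be its disjoint union with a $4$-cycle. The facets of $\Delta^\Gamma$ can be listed in polynomial time. By Theorem~\ref{thm:coloring}, the arrangement $\A_q(\Delta^\Gamma)$ is free exactly when the given graph is not $(q+1)$-colorable.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:dichotomy} leaves the complexes with $m(\Delta)\leq\min(4,q+1)$. Both behaviors occur among them. Moreover, by Lemma~\ref{lem:phi}, every induced subcomplex of a complex with free arrangement has $m\leq4$ or $m>q+1$.

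\begin{problem}
Characterize the complexes with $m(\Delta)\leq4$ whose $q$-deformed arrangement is free, in terms of their induced subcomplexes with $m>q+1$.
\end{problem}

In Theorems~\ref{thm:main}, \ref{thm:dichotomy} and~\ref{thm:coloring}, freeness over one field implies freeness over every field of smaller order, whatever its characteristic. Our proofs give no general reason for this.

\begin{problem}
Suppose that $\A_q(\Delta)$ is free and that $q'<q$ is a prime power. Is $\A_{q'}(\Delta)$ free?
\end{problem}

Finally, Corollary~\ref{cor:dowling} shows that the higher-weight Dowling arrangements cease to be free exactly when a two-dimensional code appears. It would be interesting to know what the larger codes contribute.

\begin{problem}
Determine the projective dimension of $D(\D_q(\ell,k))$ for $k\geq3$ and $\ell>k+\lceil(k+1)/q\rceil$.
\end{problem}

\end{document}
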